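\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\baselineskip 6mm

\begin{center}
{\Large\bf True Degeneracy and Three-Gap Level Structure}\\[3mm]
{\Large\bf in Sutherland Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the degeneracy of the energy levels in the Fock space of the
Sutherland model. The multinomial coefficient obtained from the raising and
braid-exclusion operators counts only one multiplet. For $N\ge4$ particles,
almost every multiplet shares its energy and momentum with others. For
$N\ge6$ we derive an asymptotic formula for the true degeneracy, and we find
its exponential growth rate in the thermodynamic limit. At every irrational
coupling, almost all spacings between distinct levels in a short energy window
take only three values. This law holds uniformly in $N\ge6$, both at high energy
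and at any positive excitation energy density.
\end{abstract}

The Sutherland model describes particles on a circle whose pair potential is
the inverse square of their chord distance \cite{Sutherland}. When exchange
terms are included, its eigenfunctions are given by nonsymmetric Jack
polynomials. They are labeled by the eigenvalues of commuting pseudomomenta
\cite{Opdam,KS}.

Takamura and Takano \cite{TT} built these states from the ground state, using
raising operators to change the pseudomomenta and braid-exclusion operators to
permute them. Constructions of this kind exist also for other root systems
\cite{Cherednik} and for vector-valued states \cite{DL}. The final result of
\cite{TT} gives the degeneracy of an energy level as a multinomial
coefficient. That number is the size of one multiplet generated by the
braid-exclusion operators. To obtain the degeneracy we must also know how many
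multiplets have the same energy.

Less is known about this question. Such coincidences appear as resonances in
perturbation theory for the elliptic model \cite{Langmann}. In the related
Haldane--Shastry chain the average degeneracy far exceeds that required by
symmetry \cite{FG}, and the spacings do not follow the Poisson law
\cite{Barba} which Berry and Tabor proposed for integrable systems \cite{BT}.
For the Sutherland model itself, the closest result is that of Lutsko
\cite{Lutsko}. He proved that for three particles, at fixed momentum and
Diophantine coupling greater than one, the desymmetrized levels have Poissonian
pair correlation. He also remarked that further coincidences occur for
$N\ge4$.

In this letter we count these coincidences and find which levels occur. We
obtain (I) the asymptotic degeneracy for each $N\ge6$, (II) an existence
theorem for levels which is uniform in $N$, (III) the growth rate of the
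degeneracy in the thermodynamic limit, and (IV) a three-gap law for the
spacings. The last is the law known for a two-dimensional harmonic oscillator
\cite{PBG,Bleher}. We also show that the Poisson law fails for every $N\ge4$.
The method behind (I) is the classical circle method for lattice points on
spheres \cite{Kloosterman,Malyshev,IK}, which we carry out for the lattice at
hand. The passage to large $N$ rests on a separate construction, in which eight
fast particles adjust the quantum numbers of all the others.

\bigskip

We consider $N\ge3$ particles with coordinates $z_j=e^{i\theta_j}$, exchange
operators $K_{ij}$, coupling $\beta>0$ and Hamiltonian
\begin{equation}
H=-\sum_{i}\frac{\partial^2}{\partial\theta_i^2}
+\frac12\sum_{i<j}\frac{\beta(\beta-K_{ij})}{\sin^2[(\theta_i-\theta_j)/2]} .
\end{equation}
The following description of the Fock space is taken from \cite{Opdam,KS,TT}.
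A {\it label} is an integer vector $n$ with $n_1\ge\cdots\ge n_N$. Put
$m_i=n_i-n_{i+1}$ and $\rho_i=(N+1-2i)/2$. The raising operators give the state
\begin{equation}
(b_1^\dagger)^{m_1}\cdots(b_{N-1}^\dagger)^{m_{N-1}}(b_N^\dagger)^{n_N}|0\rangle ,
\end{equation}
on which the pseudomomenta $D_i$ have eigenvalues $n_i+\beta\rho_i$. From it the
braid-exclusion operators generate a {\it multiplet} of dimension
\begin{equation}
\frac{N!}{l_1!\,l_2!\cdots}, \label{dim}
\end{equation}
where the $l_j$ are the multiplicities of the entries of $n$. Each multiplet
contains exactly one symmetric state, and the Fock space is the direct sum of
the multiplets. Since $H=\sum D_i^2$, the energy is
\begin{equation}
E=E_0+A+\beta B,\qquad E_0=\beta^2|\rho|^2 .
\end{equation}
Here the total momentum $P$ and the integers $A$, $B$ are
\begin{equation}
P=\sum_i n_i,\qquad A=\sum_i n_i^2,\qquad B=2\rho\cdot n=\sum_i i(N-i)\,m_i .
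\end{equation}

Let $\mu(P,A,B)$ be the number of labels with these three invariants, and let
$\mu_{\rm tot}(P,A,B)$ be the sum of their dimensions (\ref{dim}). For
irrational $\beta$, the degeneracy of a level at momentum $P$ is
$\mu_{\rm tot}$, or $\mu$ if the particles are bosons. For any $\beta$, the full
degeneracy is the sum over all triples with the given value of $A+\beta B$.

The number $\mu$ can exceed one already for $N=4$. The states
$(b_1^\dagger)^3(b_3^\dagger)^2|0\rangle$ and
$(b_2^\dagger)^3b_3^\dagger|0\rangle$ have labels $(5,2,2,0)$ and $(4,4,1,0)$.
Both have $(P,A,B)=(9,33,15)$, so they are degenerate for every $\beta$.

No symmetry in the algebra generated by $D_i$, $z_i^{\pm1}$ and $K_{ij}$
connects two multiplets. To see this, write an element as a finite sum
$O=\sum_\lambda z^\lambda h_\lambda$. Each $h_\lambda$ is a polynomial in the
$D_i$ and $K_{ij}$, so it commutes with $H$ and preserves every multiplet.
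Suppose that the nonzero $h_\lambda$ with $\lambda\ne0$ have highest order $s$,
and let $h_\lambda^{(s)}$ be their symbols of this order. The symbol of order
$s+1$ of $[H,O]$ is then $2\sum z^\lambda(\lambda\cdot p)h^{(s)}_\lambda$, where
$p_j=-i\partial/\partial\theta_j$, and it does not vanish. Hence $[H,O]=0$
forces $O=h_0$.

\bigskip

Two kinds of conditions are necessary for $\mu>0$. The first is
\begin{equation}
A\equiv P,\qquad B\equiv(N+1)P \pmod 2 . \label{adm}
\end{equation}
We call an integer triple satisfying (\ref{adm}) {\it admissible}. For the
second, let $\omega_j$ be the vector $(1,\dots,1,0,\dots,0)$ with $j$ ones, minus
its mean. Then $\omega_i\cdot\omega_j=\min(i,j)-ij/N$ and
$2\rho\cdot\omega_j=j(N-j)$. A label minus its mean is $\sum m_j\omega_j$, and
its length is
\begin{equation}
R=\sqrt{A-P^2/N}.
\end{equation}
On $\omega_j$ the ratio $B/R$ equals $\sqrt{Nj(N-j)}$. The triangle and
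Cauchy--Schwarz inequalities therefore give
\begin{equation}
c_-R\le B\le c_+R,\qquad c_-=\sqrt{N(N-1)},\quad
c_+=2|\rho|=\sqrt{N(N^2-1)/3}. \label{cone}
\end{equation}
Every ratio strictly between $c_-$ and $c_+$ is attained by a strictly
decreasing real vector, namely one on the segment from $\omega_1$ to $\rho$.

To state the first result we introduce
\begin{equation}
\Lambda=\Big\{v\in\mathbb Z^N:\ \sum v_i=\sum i\,v_i=0\Big\},\qquad
\Delta=\frac{N^2(N^2-1)}{12},
\end{equation}
and the real span $W$ of $\Lambda$, of dimension $d=N-2$. The projection $y$ of
$n$ on $W$ has length $r$, where
\begin{equation}
r^2=R^2-B^2/c_+^2 .
\end{equation}
Let $\Omega(\kappa)$ be the area of the part of the unit sphere of $W$ on which
$u_{i+1}-u_i\le\kappa$ for all $i$. We write $X\ll Y$ for $X=O(Y)$, and
$X\asymp Y$ when also $Y\ll X$.

\medskip
\noindent(I) {\it Fix $N\ge6$. As $r\to\infty$, uniformly over admissible triples
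with $B\ge0$,
\begin{equation}
\mu=\frac{\mathfrak S\,r^{N-4}}{\sqrt\Delta}\,[\Omega(\kappa)+o(1)],\qquad
\mu_{\rm tot}=N!\,\frac{\mathfrak S\,r^{N-4}}{\sqrt\Delta}\,[\Omega(\kappa)+o(1)],
\label{asym}
\end{equation}
where $\kappa=2B/(c_+^2r)$. The singular series $\mathfrak S$, defined in
(\ref{sing}), satisfies $\mathfrak S\asymp1$ for $N\ge7$, and
$\mathfrak S\gg r^{-\epsilon}$ for every $\epsilon>0$ when $N=6$.}
\medskip

We begin the derivation with the arithmetic factor. The map
$n\mapsto(\sum n_i,\sum in_i)$ sends $\mathbb Z^N$ onto $\mathbb Z^2$, and
$B=(N+1)P-2\sum in_i$. For an admissible triple, the integer vectors with given
$P$ and $B$ therefore form a coset $n^0+\Lambda$. On this coset
\begin{equation}
f(n)=\tfrac12(|n|^2-A)=\tfrac12(|y|^2-r^2)
\end{equation}
is an integer, and we must solve $f=0$. Note that $|v|^2$ is even for
$v\in\Lambda$. The dual lattice $\Lambda^*$ is the projection of $\mathbb Z^N$ on
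$W$. Hence $\Lambda^*/\Lambda$ is a quotient of
$\mathbb Z^N/\Lambda\simeq\mathbb Z^2$ and has two generators. Its order is the
Gram determinant of $(1,\dots,1)$ and $(1,\dots,N)$, which is $\Delta$.

Write $e(x)=e^{2\pi ix}$. For coprime $a$, $q$ and $h\in\Lambda^*$ put
\begin{equation}
G(a/q,h)=q^{-d}\sum_{v\in\Lambda/q\Lambda}
e\Big(\frac{af(n^0+v)+h\cdot v}{q}\Big).
\end{equation}
In $|G|^2$ we write the two summation variables as $v$ and $v+u$. The sum over
$v$ vanishes unless $u\in q\Lambda^*$. The number of such $u$ is the number of
elements of $\Lambda^*/\Lambda$ killed by $q$, which divides both $\Delta$ and
$q^2$. Thus
\begin{equation}
|G(a/q,h)|\le q^{-d/2}\gcd(\Delta,q^2)^{1/2}. \label{gauss}
\end{equation}
The sum $T(q)=\sum_aG(a/q,0)$ over reduced residues is multiplicative in $q$.
We define
\begin{equation}
\mathfrak S=\sum_{q\ge1}T(q)=\prod_p\sigma_p,\qquad
\sigma_p=\sum_{k\ge0}T(p^k). \label{sing}
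\end{equation}
The real number $\sigma_p$ is the $p$-adic density of solutions of $f=0$. From
(\ref{gauss}) and the inequality
$\sum_{k\ge1}(1-1/p)p^{-k\theta}\le p^{-\theta}$, valid for $\theta\ge1$, we get
\begin{equation}
|\sigma_p-1|\le p^{1-d/2}\quad(p\nmid\Delta),\qquad
|\sigma_p-1|\le p^{-1/2}\quad(p\mid\Delta). \label{local}
\end{equation}
For the second bound, the factor $\gcd(\Delta,p^{2k})^{1/2}$ is estimated by
$p^k$ if $N\ge8$, by $p$ if $N=7$ $(\Delta=196)$, and by $p^{1/2}$ if $N=6$
$(\Delta=105)$. It follows that $\mathfrak S\asymp1$ for $N\ge7$.

Next we count the solutions with a smooth weight $w$ of compact support in $W$.
Implied constants may now depend on $N$, $w$ and $\epsilon$, but not on the
triple. Put
\begin{equation}
F(\alpha)=\sum_{n\in n^0+\Lambda}w(y/r)\,e(\alpha f(n)),\qquad
\mathcal N_w=\int_0^1F(\alpha)\,d\alpha .
\end{equation}
Thus $\mathcal N_w$ is the sum of $w(y/r)$ over all solutions, ordered or not.
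We cut the circle into Farey arcs of order $Q=\lfloor r\rfloor$. The arc of $a/q$
consists of the points $a/q+t$ with
\begin{equation}
-\frac1{q(q+q')}\le t<\frac1{q(q+q'')}, \label{farey}
\end{equation}
where $q',q''\in(Q-q,Q]$ and $aq'\equiv-aq''\equiv1\pmod q$. It contains the range
$|t|<1/(2qQ)$ and lies in the range $|t|\le1/(qQ)$. Poisson summation over
$q\Lambda$ gives
\begin{align}
F(a/q+t)&=\frac{r^d}{\sqrt\Delta}\sum_{h\in\Lambda^*}
e(h\cdot y^0/q)\,G(a/q,h)\,I(tr^2,rh/q),\\
I(s,\xi)&=\int_Ww(u)\,e\big(\tfrac s2(|u|^2-1)-\xi\cdot u\big)\,du ,
\end{align}
where $y^0$ is the projection of $n^0$.

The Fresnel integral gives $I\ll(1+|s|)^{-d/2}$ for all $\xi$. If
$|\xi|\ge C|s|$ with a suitable $C$, integration by parts shows that $I$ decays
faster than any power of $|\xi|$. On the arcs $|s|\le2r/q$. So the second
estimate can fail only for boundedly many $h\neq0$, and only when $|s|\gg r/q$.
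Consequently
\begin{equation}
\sum_{h\ne0}|I(tr^2,rh/q)|\ll(q/r)^{d/2}.
\end{equation}

Let $U(q)$ be the supremum over $t$ and $h$ of $|\sum_aG(a/q,h)|$, the sum
running over those $a$ for which (\ref{farey}) holds. The terms $h\ne0$
contribute $O(r^{d/2-1}q^{d/2-1}U(q))$ for each $q$. Extending the $t$-integral of
the term $h=0$ to the whole line, with all $a$ included, makes an error of the
same size. By Fourier inversion, $\int I(s,0)\,ds$ is the integral of $w$ over the
unit sphere. We obtain
\begin{equation}
\mathcal N_w=\frac{\mathfrak S\,r^{d-2}}{\sqrt\Delta}\int_{|u|=1}w
+O\Big(r^{d/2-1}\sum_{q\le Q}q^{d/2-1}U(q)+r^{d-2}\sum_{q>Q}|T(q)|\Big).
\label{circle}
\end{equation}
By (\ref{gauss}), $U(q)$ and $T(q)$ are $O(q^{1-d/2})$. For $N\ge7$ the error is
therefore $O(r^{d/2})$, which is $o(r^{d-2})$.

For $N=6$ we use Kloosterman's refinement \cite{Kloosterman,IK}. Now $d=4$, and
$j=210r^2$ is an integer. At fixed $t$, condition (\ref{farey}) confines the
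inverse $\bar a$ of $a$ to an interval modulo $q$. Fourier expansion of this
interval gives
\begin{equation}
U(q)\ll\log(2q)\,\max_{b,h}\Big|\sum_aG(a/q,h)\,e(b\bar a/q)\Big| .
\end{equation}
Write $q=q_1q_2$, where $q_1$ is composed of the primes $2,3,5,7$ and $q_2$ is
prime to them. The last sum factorizes, and its $q_1$-part is $O(q_1^{-1})$ by
(\ref{gauss}). Modulo $q_2$ we can complete the square, because
$105\Lambda^*\subset\Lambda$. The four-dimensional Gauss sum does not depend on
$a$. So the $q_2$-part is, up to a phase, $q_2^{-2}$ times a Kloosterman sum with
first argument $-r^2/2$. Weil's bound for that sum is
$O(q_2^{1/2+\epsilon}\gcd(j,q_2)^{1/2})$ \cite{IK}. Hence
\begin{equation}
U(q),\ |T(q)|\ll q^{-3/2+\epsilon}\gamma(q),\qquad
\gamma(q)=q_1^{1/2}\gcd(j,q_2)^{1/2}.
\end{equation}
Since $\sum_{q\le X}\gamma(q)\ll Xj^\epsilon$, the series (\ref{sing}) converges
absolutely and the error in (\ref{circle}) is $O(r^{3/2+\epsilon})$. For
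$p\nmid210j$ the same evaluation makes $p^{2k}T(p^k)$ a Ramanujan sum up to sign,
so that $|\sigma_p-1|=p^{-2}$. With (\ref{local}) this gives
$\mathfrak S\gg\prod_{p|j}(1-1/p)\gg r^{-\epsilon}$. The error is again negligible.

Thus the points $y/r$, each with mass $\sqrt\Delta/(\mathfrak Sr^{d-2})$, converge
weakly to the area measure on the unit sphere. Since
$n_i-n_{i+1}=2B/c_+^2+y_i-y_{i+1}$, a solution is a label exactly when $u=y/r$
satisfies $\max_i(u_{i+1}-u_i)\le\kappa$. Each $u_{i+1}-u_i$ is a nonzero linear
form on $W$, so the distribution function $\Omega(\kappa)$ of this maximum is
continuous. The distribution functions therefore converge uniformly in $\kappa$,
whether the inequality is weak or strict. Strictly decreasing labels have
dimension $N!$, and no label has more. This proves (I).

The number $\kappa$ increases with $B/R$. By the remark after (\ref{cone}),
$\Omega(\kappa)>0$ when $c_-<B/R<c_+$. We conclude that, for fixed $N\ge6$ and
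$\epsilon>0$, every admissible triple with large $R$ and
\begin{equation}
c_-+\epsilon\le B/R\le c_+-\epsilon \label{bulk}
\end{equation}
occurs, with $\mu\to\infty$. For $N\ge7$ we have $\mu\asymp R^{N-4}$ there. We can
also sum over $P$. For irrational $\beta$ and $N\ge7$, a level with
$\epsilon\le B/\sqrt A\le c_+-\epsilon$ has full degeneracy of order
$E^{(N-3)/2}$, whereas (\ref{dim}) never exceeds $N!$.

\bigskip

The condition $N\ge6$ cannot be removed. For $N=5$ and $P\equiv B\equiv0\pmod5$,
the residue of $n_i$ modulo 5 is a polynomial in $i$ of degree at most two. If
its coefficient of $i^2$ is $c$, then $A\equiv-c^2$. So the admissible triples of
this kind with $A\equiv\pm2\pmod5$ never occur.

Nevertheless coincidences dominate as soon as $N\ge4$. At fixed $P$, the number
of labels with energy below $X$ is of order $X^{(N-1)/2}$, while (\ref{cone})
allows only $O(X^{3/2})$ pairs $(A,B)$. For $N=4$ we have in addition
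\begin{equation}
20r^2=5(n_1-n_2-n_3+n_4)^2+(n_1-3n_2+3n_3-n_4)^2 .
\end{equation}
The integers represented by a positive binary quadratic form have density zero
\cite{Bernays}. Applying this for each $B$ leaves $o(X^{3/2})$ pairs. Hence, for
every $N\ge4$ and every $\beta$, the proportion of nonzero spacings between
consecutive multiplets tends to zero. Spatial reflection identifies at most two
multiplets and does not change this conclusion. Thus the Poisson behavior found
in \cite{Lutsko} does not extend beyond three particles.

\bigskip

We now let $N$ grow. The constants in (I) depend on $N$, so we apply (I) only to
seven of the particles. Adding an integer to all entries of a label preserves
$R$ and $B$. We may therefore assume $0\le P<N$, so that $A=R^2+O(N)$.

Split a label into its first seven entries, the {\it body}
$n'=(n_8,\dots,n_{N-1})$, and the last entry. Let $(P_7,A_7,B_7)$ and
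$(P',A',B')$ be the invariants of the first two parts, regarded as labels for $7$
and $N'=N-8$ particles. Then
\begin{equation}
\begin{gathered}
P=P_7+P'+n_N,\qquad A=A_7+A'+n_N^2,\\
B=B_7+(N-7)P_7+B'-6P'-(N-1)n_N .
\end{gathered} \label{split}
\end{equation}
We claim that there is an absolute constant $\delta>0$ with the following
property. {\it Let $(P,A,B)$ be admissible and let $1/\delta\le N\le\delta Y$.
Suppose that a body satisfies
\begin{equation}
\begin{gathered}
\max|n'_i|\le Y/2,\qquad |P'|\le N,\\
|A-A'-225Y^2|\le\delta Y^2,\qquad |B-B'-28NY|\le\delta NY .
\end{gathered} \label{body}
\end{equation}
Then it can be completed in at least $\delta Y^3$ ways to a label with invariants
$(P,A,B)$.}

To prove the claim, solve (\ref{split}) for $(P_7,A_7,B_7)$. This gives
\begin{equation}
B_7=B-B'+6P'-(N-7)(P-P')+(2N-8)n_N .
\end{equation}
Choose the integer $n_N$ that brings $B_7$ nearest to $8Y$. With absolute implied
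constants,
\begin{equation}
\begin{gathered}
n_N=-14Y+O(\delta Y),\qquad B_7=8Y+O(\delta Y),\qquad P_7=14Y+O(\delta Y),\\
A_7=29Y^2+O(\delta Y^2),\qquad R_7^2=A_7-P_7^2/7=Y^2+O(\delta Y^2).
\end{gathered}
\end{equation}
The congruences (\ref{adm}) for the whole triple and for the body give
$A_7\equiv P_7$ and $B_7\equiv0\pmod2$. So $(P_7,A_7,B_7)$ is admissible for seven
particles. For small $\delta$, the ratio $B_7/R_7$ lies in $[7,9]$, strictly
between $c_-=\sqrt{42}$ and $c_+=\sqrt{112}$. Also $Y\ge\delta^{-2}$ is large.
Result (I) then supplies $\gg Y^3$ choices of the first seven entries. These
entries are at least $P_7/7-R_7>Y/2$, and $n_N<-Y/2$. The completed vectors are
therefore ordered, which proves the claim. Its first consequence is the following.

\medskip
\noindent(II) {\it For each $0<\epsilon<1$ there is a constant $C$ such that
$\mu\ge R^3/C$ for every admissible triple with}
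\begin{equation}
N\ge C,\qquad R\ge CN,\qquad CNR\le B\le(1-\epsilon)c_+R . \label{unif}
\end{equation}

Indeed, define $\tau>0$ by $\sqrt{1-225\tau^2}=1-\epsilon/2$. Put $Y=\tau R$ and
$J=\lceil32/\tau^2\rceil$. In $\mathbb R^{N'}$ consider the segment joining the
unit vectors along $\omega_J$ and $\rho$. For $N'\ge3J$ the entries of both are at
most $J^{-1/2}$ in modulus. Their inner product is nonnegative, so every vector
on the segment has length at least $2^{-1/2}$. Along the segment, the ratio of
the invariant $B$ to the length runs from at most $N\sqrt J$ to the value of
$c_+$ for $N'$ particles. By (\ref{unif}), for large $C$ this range contains
$(B-28NY)/[(1-\epsilon/2)R]$. After rescaling we obtain a decreasing real vector
$x$ with
\begin{equation}
\sum x_i=0,\qquad |x|^2=R^2-225Y^2,\qquad 2\rho\cdot x=B-28NY ,
\end{equation}
and $\max|x_i|\le\sqrt{2/J}\,R\le Y/4$. Take the body $n'_i=\lfloor x_i\rfloor$.
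Rounding preserves the order. It changes the three invariants by at most $N$,
$O(\sqrt NR+N)$ and $O(N^2)$ respectively. Since $R\ge CN$, conditions
(\ref{body}) hold for large $C$, and (II) follows.

\bigskip

The same claim gives the degeneracy in the thermodynamic limit, where $R^2$ and
$B$ are of order $N^3$. For a function $\varphi\ge0$ on $[0,1]$ define
\begin{equation}
\begin{gathered}
A[\varphi]=\iint[\min(u,v)-uv]\,\varphi(u)\varphi(v)\,du\,dv,\qquad
B[\varphi]=\int u(1-u)\,\varphi(u)\,du,\\
S[\varphi]=\int\eta(\varphi(u))\,du,\qquad
\eta(x)=(1+x)\log(1+x)-x\log x .
\end{gathered}
\end{equation}
Here $\varphi(i/N)$ stands for the mean power of $b_i^\dagger$, and $S$ is an
entropy of the Yang--Yang type \cite{YY}. For $\bar B>0$ and $\bar A>3\bar B^2$ put
\begin{equation}
s(\bar A,\bar B)=\sup\{S[\varphi]:\ \varphi\mbox{ positive and continuous},\
A[\varphi]<\bar A,\ B[\varphi]=\bar B\}.
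\end{equation}
The constant function $6\bar B$ is allowed, so $s>0$. The inequality
$\eta(x)\le\lambda x-\log(1-e^{-\lambda})$ with $\lambda=u(1-u)$ shows that $s$ is
finite. Since $S$ is concave, $A[\cdot]$ convex and $B[\cdot]$ linear, $s$ is
concave. It is therefore continuous on this open domain.

\medskip
\noindent(III) {\it Let $N\to\infty$ along any sequence of admissible triples with
$R^2/N^3\to\bar A$ and $B/N^3\to\bar B$, where $\bar B>0$ and $\bar A>3\bar B^2$.
Then}
\begin{equation}
\frac1N\log\mu(P,A,B)\to s(\bar A,\bar B).
\end{equation}

For the lower bound, take an allowed $\varphi$ and define $Y$ by
$225Y^2=(\bar A-A[\varphi])N^3$. Let the differences $m_i$ of the body be
independent geometric random variables with means $t\varphi(i/N')$. We fix
$t=1+o(1)$ so that the mean of $B'$ is $B-28NY$, and shift the body so that
$|P'|\le N$. By the law of large numbers, with probability tending to one the
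entries are $O(N)$, $A'=A[\varphi]N^3+o(N^3)$, and the sampled body has
probability $\exp(-NS[\varphi]+o(N))$. The variable $B'$ is a sum of independent
terms, with variance $\asymp N^5\asymp(NY)^2$. By the central limit theorem, the
last condition in (\ref{body}) holds with probability bounded away from zero.
Hence at least $\exp(NS[\varphi]-o(N))$ bodies satisfy (\ref{body}), and each can
be completed.

For the upper bound, fix a small $\epsilon$ and a large integer $L$. Divide the
indices with $\epsilon\le i/N\le1-\epsilon$ into $L$ equal blocks, and call the
other indices outer. To a label counted by $\mu$ assign the step function
$\varphi$ which equals the average of $m_i$ on each block and vanishes on the
outer part. The value of $B$ gives $\int\varphi=O(1/\epsilon)$.

The outer indices contribute little to $B$. Since $\omega_i\cdot\omega_j\ge0$, the
vector $\sum_{i<\epsilon N}m_i\omega_i$ has length at most $R$. Up to a constant
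vector it has at most $\epsilon N$ nonzero entries. Its contribution to $B$ is
therefore $O(N\sqrt{\epsilon N}\,R)=O(\sqrt\epsilon N^3)$, and the same holds at
the other end. The kernels of $A[\cdot]$ and $B[\cdot]$ are nonnegative and
Lipschitz, so
\begin{equation}
A[\varphi]\le\bar A+O\Big(\frac1{\epsilon^2L}\Big)+o(1),\qquad
B[\varphi]=\bar B+O\Big(\sqrt\epsilon+\frac1{\epsilon L}\Big)+o(1).
\end{equation}
We approximate $\varphi$ by positive continuous functions and use the continuity
of $s$. This bounds $S[\varphi]$ by $s(\bar A,\bar B)$ plus an error which
vanishes as $N\to\infty$, then $L\to\infty$, then $\epsilon\to0$.

It remains to count. The block sums take polynomially many values in $N$. A block
of length $\ell$ with average $x$ can be filled in at most $e^{\ell\eta(x)}$ ways,
so each $\varphi$ arises from at most $\exp(NS[\varphi]+o(N))$ fillings of the
blocks. The number of choices of the outer $m_i$ is at most
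\begin{equation}
e^{\epsilon B/N^2}\prod_{i\ {\rm outer}}\big(1-e^{-\epsilon i(N-i)/N^2}\big)^{-1}
=\exp\big[O(N\epsilon\log(1/\epsilon))\big].
\end{equation}
The $m_i$ and $P$ determine the label. This proves (III).

\bigskip

Finally we turn to the distinct levels of momentum $P$ in a window $[E,E+2)$. Put
$\mathcal E=E-E_0-P^2/N$, and define $B_\pm>0$ and $M$ by
\begin{equation}
\beta B_\pm+B_\pm^2/c_\pm^2=\mathcal E,\qquad M=\lfloor(B_+-B_-)/2\rfloor .
\label{Bpm}
\end{equation}
For irrational $\beta$, let $u,v\in\{1,\dots,M-1\}$ be the integers that minimize
$\delta_1=\{u\beta\}$ and $\delta_2=1-\{v\beta\}$, where braces denote the
fractional part. The three-gap theorem \cite{Sos,Slater} states that the points
$0,\beta,\dots,(M-1)\beta$ cut $\mathbb R/\mathbb Z$ into $M-u$ arcs of length
$\delta_1$, $M-v$ arcs of length $\delta_2$, and $u+v-M$ arcs of length
$\delta_1+\delta_2$.

\medskip
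\noindent(IV) {\it Fix an irrational $\beta>0$. Let $N\ge6$, $P$ and $E$ vary in any
way such that $\mathcal E/N^2\to\infty$. Then the window contains $M+o(M)$ distinct
levels of momentum $P$. The spacings
\begin{equation}
2\delta_1,\qquad2\delta_2,\qquad2\delta_1+2\delta_2
\end{equation}
occur $M-u$, $M-v$ and $u+v-M$ times respectively, each up to an error $o(M)$.}
\medskip

The hypothesis covers the high-energy limit at fixed $N$. It also covers the
thermodynamic limit at any positive excitation energy density, where
$\mathcal E\asymp N^3$.

To prove (IV), note that for each $B$ of the right parity, exactly one $A$ of the
right parity puts $E_0+A+\beta B$ in the window. We call this triple a
{\it candidate}. It satisfies $\mathcal E\le R^2+\beta B<\mathcal E+2$. By
(\ref{cone}) and (\ref{Bpm}), a candidate can occur only if
$B_-\le B<B_++2/\beta$. There are $M+O(1)$ such candidates. Modulo 2, their
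energies are a translate of $0,2\beta,4\beta,\dots$. Adding or removing one point
changes at most two spacings. By the three-gap theorem, it is therefore enough to
show that $M\to\infty$ and that all but $o(M)$ of these candidates occur. Passing
to subsequences, we may assume that $N$ is fixed or tends to infinity.

If $N$ is fixed, then $B_\pm\sim c_\pm\sqrt{\mathcal E}$ and
$R\sim\sqrt{\mathcal E}$. All but a fraction $O(\epsilon)$ of the candidates
satisfy (\ref{bulk}), and they occur by (I).

If $N\to\infty$, equation (\ref{Bpm}) gives
\begin{equation}
B_-\le N\sqrt{\mathcal E},\qquad
B_+\ge\min\big(\mathcal E/(2\beta),\ c_+\sqrt{\mathcal E/2}\big).
\end{equation}
Hence $B_+/(N\sqrt{\mathcal E})\to\infty$ and $M\sim B_+/2$. Take a candidate with
$\epsilon B_+\le B\le(1-\epsilon)B_+$. Then
$R^2\ge\mathcal E-(1-\epsilon)\beta B_+\ge\epsilon\mathcal E$, so $R/N\to\infty$.
Also $R^2\ge\mathcal E-\beta B_+=B_+^2/c_+^2$, so $B\le(1-\epsilon)c_+R$. Lastly
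$R^2<\mathcal E+2$ gives $B/(NR)\to\infty$. Thus (\ref{unif}) holds, and the
candidate occurs by (II). Letting $\epsilon\to0$ in both cases proves (IV).

After rescaling by the mean spacing, every limit of the spacing distribution in
these windows is supported on at most three points. So the Poisson law is not
recovered even when each degenerate level is counted once. The same proof treats
a rational coupling $\beta=p/q$ in lowest terms. The levels of momentum $P$ then
lie in an arithmetic progression of step $2/q$. The values of $B$ shown above to
occur fill a long interval, and so meet every allowed class modulo $2q$. Hence,
for $N\ge6$ and large $\mathcal E/N^2$, the levels are exactly equally spaced.

\bigskip

In summary, the raising and braid-exclusion operators divide the Fock space into
multiplets, and a typical energy level consists of many of them. At irrational
coupling and fixed momentum, their number is given by (\ref{asym}) for each
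$N\ge6$, and it is $\exp[Ns+o(N)]$ in the thermodynamic limit. The distinct levels
obey the three-gap law uniformly in $N\ge6$. We have not determined the spacing law
of the distinct levels for $N=4$ and $5$, nor which triples occur near the
boundary of (\ref{cone}).

\end{document}
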